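\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Backward Compton Scattering in a Uniform Magnetic Field\\ with All Particles Polarized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward Compton scattering in a perpendicular magnetic field is calculated in tree-level QED, with the field kept to all orders. For arbitrary Landau levels the amplitude is reduced to one integral over a finite interval. It contains the phase of the Non-Commutative Plane (NCP) with no free filling factor. For ultra-relativistic electrons the energy-angle distribution and the energy spectrum are derived in closed form, for arbitrary recoil and arbitrary polarizations of both electrons and both photons. The spectrum depends on the transverse electron spin and on the linear laser polarization, through terms of order $B^{1/3}$ and $B^{2/3}$ at the Compton edge. After averaging over energy, the only corrections linear in $B$ to the photon yield come from the transverse spin. Parameter-free predictions are given for the SPring-8 measurements proposed as tests of the NCP.
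\end{abstract}
\maketitle

\section{Introduction}

An electron of charge $-e$ in a uniform magnetic field $B\hat y$ has the Landau energies
\begin{equation}\label{LL}
E^2=m^2+p_y^2+2eBn,\qquad n=0,1,2,\dots,
\end{equation}
where $\hbar=c=1$ and $e^2=4\pi\alpha$. The coordinates of the center $\vec R$ of its orbit obey
\begin{equation}\label{NC}
[R_z,R_x]=i\theta_L,\qquad \theta_L=\frac1{eB}.
\end{equation}
When only the lowest Landau level (LLL) is kept, $\vec R$ takes the place of the position, and the plane $(x,z)$ becomes a Non-Commutative Plane (NCP) \cite{GJ,GM}.

Huang, Xu and Yan \cite{HXY,HXY2} proposed to look for the NCP in the backscattering of laser light inside a bending magnet. They replaced the external field by non-commutative QED with $\theta=f\theta_L$, where $f$ is a phenomenological filling factor. In this model (QED-NCP) they calculated the cross section for polarized initial particles, and they suggested comparing laser polarizations parallel and perpendicular to the field at SPring-8. To interpret such a measurement one has to know the polarized cross section that QED itself gives when the field is kept.

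Two lines of work bear on this question. In the first, the amplitude is written as an infinite sum over intermediate Landau levels \cite{Herold}. This has been done for arbitrary external levels and polarizations \cite{MNP,Kiuru}, but the sums are impractical in a storage ring, where $n\sim10^{18}$. The second line treats fast electrons. Zhukovsky and Herrmann \cite{ZH} expressed the photon spectrum through Airy functions, and Baier, Katkov and Strakhovenko \cite{BKS} developed the semiclassical theory for a wave combined with a constant field. The predicted fringes near the Compton edge were observed at VEPP-2000 \cite{VEPP}, where the unpolarized spectrum is quoted. For a general plane wave, Dinu and Torgrimsson \cite{DT} gave the full polarization dependence of photon emission in the form of double phase integrals.

In this letter we solve the polarized problem. In Sec.~II we sum the intermediate levels for any $n$ and $B$, and locate the NCP phase in the result. In Sec.~III we obtain our main result, the cross section for fast electrons in closed form with all four particles polarized. It is given by Eqs.~(\ref{double}), (\ref{master}) and (\ref{spec}).

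To our knowledge neither this complete cross section nor its transverse-spin terms have been given before. Its unpolarized part is the known spectrum, except for one coefficient, for which we give two derivations. We know the formulas of Refs.~\cite{ZH,BKS} only through Ref.~\cite{VEPP}, so individual polarization terms may have appeared there.

\section{The Non-Commutative Plane in Ordinary QED}

Let $\Pi^\mu=i\partial^\mu+eA^\mu$, so that $[\Pi_z,\Pi_x]=-ieB$. The operator $a=(\Pi_z-i\Pi_x)/\sqrt{2eB}$ satisfies $[a,a^\dagger]=1$, and
\begin{equation}\label{sq}
\sla\Pi^{\,2}=\Pi_0^2-\Pi_y^2-2eBN,\qquad N=a^\dagger a+\tfrac12(1+\Sigma_y).
\end{equation}
In the Dirac representation a normalized state with $N=n$ is
\begin{equation}
\Psi=\sqrt{\frac{E+m}{2E}}\left(w,\ \frac{\vec\sigma\cdot\vec\Pi}{E+m}\,w\right),\qquad
w=c_\downarrow|n,\downarrow\rangle+c_\uparrow|n-1,\uparrow\rangle .
\end{equation}
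Here the kets give the oscillator level and the spin along $\hat y$.

The coordinates split as $z=R_z+\Pi_x/eB$ and $x=R_x-\Pi_z/eB$, and $\vec R$ commutes with $\vec\Pi$. A photon wave therefore factorizes,
\begin{equation}\label{fact}
e^{i(k_zz+k_xx)}=e^{i\vec k\cdot\vec R}\,{\cal D}(\beta),\qquad
{\cal D}(\beta)=e^{\beta a^\dagger-\beta^*a},\qquad \beta=\frac{k_z-ik_x}{\sqrt{2eB}} .
\end{equation}

We label initial particles by 1 and final particles by 2. The direct diagram is
\begin{equation}\label{A1}
{\cal A}(1)=\langle\bar\Psi_2|\,\sla\epsilon_2^{\,*}e^{ik_2x}\,
\frac1{\sla\Pi^{\,2}-m^2}\,(\sla\Pi+m)\,\sla\epsilon_1e^{-ik_1x}|\Psi_1\rangle .
\end{equation}
The crossed diagram ${\cal A}(2)$ follows from $(k_1,\epsilon_1)\leftrightarrow(-k_2,\epsilon_2^*)$. By the Dirac equation,
$$(\sla\Pi+m)\,\sla\epsilon_1e^{-ik_1x}\Psi_1=e^{-ik_1x}(2\epsilon_1\cdot\Pi+\sla k_1\sla\epsilon_1)\Psi_1 .$$
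By Eq.~(\ref{sq}), the denominator equals $2eB(\nu-N)$, with
$$2eB\nu=(E_1+\omega_1)^2-(p_{1y}+k_{1y})^2-m^2 .$$
Since $N$ has integer eigenvalues,
\begin{equation}
\frac1{\nu-N}=\frac{i}{e^{2\pi i\nu}-1}\int_0^{2\pi}ds\,e^{is(\nu-N)} .
\end{equation}
The Baker--Hausdorff formula gives
\begin{align}
e^{-i\vec k_2\cdot\vec R}e^{i\vec k_1\cdot\vec R}&=e^{i\Delta_L}e^{i(\vec k_1-\vec k_2)\cdot\vec R},\qquad
\Delta_L={\rm Im}(\beta_2\beta_1^*)=\tfrac12\theta_L(k_{2z}k_{1x}-k_{2x}k_{1z}),\label{moyal}\\
{\cal D}(-\beta_2)e^{-isN}{\cal D}(\beta_1)&=e^{-i\,{\rm Im}(\beta_2\beta_1^*e^{is})}\,
{\cal D}(\beta_1e^{-is}-\beta_2)\,e^{-isN}.\label{cyc}
\end{align}
The unitary operator $e^{i(\vec k_1-\vec k_2)\cdot\vec R}$ is common to both diagrams, and it drops out of the sum over final orbit centers. Omitting it, we find
\begin{equation}\label{exact}
\begin{split}
{\cal A}(1)={}&\frac{i}{2eB(e^{2\pi i\nu}-1)}\int_0^{2\pi}ds\;e^{i\nu s+i\Delta(s)}\\
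&\times\langle\bar\Psi_2|\,\sla\epsilon_2^{\,*}\,{\cal D}(\beta_1e^{-is}-\beta_2)\,e^{-isN}
(2\epsilon_1\cdot\Pi+\sla k_1\sla\epsilon_1)|\Psi_1\rangle,
\end{split}
\end{equation}
where $\Delta(s)={\rm Im}[\beta_2\beta_1^*(1-e^{is})]$.

Only the oscillator levels $\ell'=n_2-1,n_2$ and $\ell=n_1-2,\dots,n_1+1$ occur on the two sides of ${\cal D}$. The integrand thus contains at most eight of the functions \cite{CG}
$$\av{\ell'|{\cal D}(\beta)|\ell}=\av{\ell|{\cal D}(-\beta)|\ell'}^*
=\sqrt{\ell!/\ell'!}\;\beta^{\ell'-\ell}e^{-|\beta|^2/2}L_\ell^{\ell'-\ell}(|\beta|^2),\qquad \ell'\ge\ell .$$
The rate per unit photon flux is
$$\alpha^2\,\frac{\omega_2}{\omega_1}\,|{\cal A}(1)+{\cal A}(2)|^2\,
\delta(E_1+\omega_1-E_2-\omega_2)\,d\omega_2\,d\Omega_2 .$$
These formulas hold for all levels, directions and polarizations, away from the cyclotron resonances $\nu=0,1,\dots$, where widths are needed. The method is Schwinger's proper time \cite{Schwinger}. Related summations have been carried out in $2+1$ dimensions \cite{planar}.

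The phase $\Delta_L$ is, up to the sign convention, the phase of QED-NCP at $f=1$. If both external states and the propagator are projected on the LLL, the two diagrams carry the factors $e^{\pm i\Delta_L}e^{-(|\beta_1|^2+|\beta_2|^2)/2}$, as expected from Refs.~\cite{GJ,GM}. In the full amplitude $\Delta_L$ is always accompanied by the cyclotron phase in Eq.~(\ref{cyc}). The two cancel at $s=0$, because $x$ and $z$ commute. There is no adjustable $f$, and there is no three-photon diagram at this order.

The LLL projection fails for a stored beam. With $E_1=8$~GeV and $B=0.68$~T, Eq.~(\ref{LL}) gives $n_1\simeq8\times10^{17}$, and a change of frame does not alter this quantum number. The LLL part of the propagator enters the two diagrams through $\av{0|{\cal D}(\beta)|\ell}$, with $\ell\ge n_1-1$ and $\beta=\beta_1$ or $-\beta_2$. Photons below $11$~MeV have $|\beta|^2<2\times10^{12}$, so that
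\begin{equation}\label{bound}
|\av{0|{\cal D}(\beta)|\ell}|^2=e^{-|\beta|^2}\frac{|\beta|^{2\ell}}{\ell!}
\le\left(\frac{3|\beta|^2}{\ell}\right)^{\ell}<10^{-10^{18}} .
\end{equation}
The effect of the magnet comes from the high levels, and we now calculate it.

\section{Polarized Backward Compton Scattering}

Let the electron move close to $+\hat z$ with $\gamma=E_1/m\gg1$, and let the laser photon move along $-\hat z$. We write the potential of the magnet as
$$A_x=Bz=\tfrac12B(t+z)-\tfrac12B(t-z).$$
The transverse force of the second term is smaller than that of the first by $(1-v_z)/(1+v_z)$, where $v_z$ is the electron velocity along $\hat z$. This ratio is $O(\gamma^{-2})$ on the arc where the photon is formed, and we drop the second term. This is the standard crossed-field approximation \cite{Ritus}. The magnet and the laser then form a single plane wave. From here on the calculation is exact at tree level and at first order in the laser flux. It proceeds as follows.

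\begin{enumerate}

\item Kinematics.

i) Energies and momenta. We define
\begin{equation}\label{kin}
\begin{gathered}
\kappa=\frac{2k_1\cdot p_1}{m^2},\qquad v=\frac{k_1\cdot k_2}{k_1\cdot p_1},\qquad
u=\frac v{1-v},\qquad g=uv,\\
r=\frac u\kappa,\qquad q=1-r,\qquad b=\frac{eB}{2m\omega_1},\qquad
\sigma_0=\frac{2\pi\alpha^2}{m^2\kappa}.
\end{gathered}
\end{equation}
In the laboratory $\kappa\simeq4E_1\omega_1/m^2$ and $v\simeq\omega_2/E_1$. The Compton edge of free scattering is at $r=1$. The field enters only through $b=2\chi/\kappa$, where $\chi=\gamma eB/m^2$.

With $\phi=\omega_1(t+z)$, the laser potential is $e\vec A=m(c\,\vec\epsilon\,e^{-i\phi}+{\rm c.c.})$, where $c$ is a small amplitude and $|\vec\epsilon\,|=1$. Let $\vec P(\phi)$ be the kinetic momentum of the initial electron in the $(x,y)$ plane. We shall need
\begin{equation}\label{varpi}
\vec\varpi=\frac{\vec P-\vec k_{2\perp}/v}{m}=(\tau,\psi)+(c\,\vec\epsilon\,e^{-i\phi}+{\rm c.c.}),
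\qquad\tau=\tau_0+b\phi .
\end{equation}
The angle between the final photon and the orbit plane is $-\psi/\gamma$. The constant $\tau_0$ fixes the angle in that plane, and hence the point of the orbit from which the photon comes. It will be integrated over.

ii) Polarizations. The laser has the Stokes parameters
$$\xi_3=|\epsilon_x|^2-|\epsilon_y|^2,\qquad \xi_1+i\xi_2=2\epsilon_x^*\epsilon_y .$$
Thus $\xi_3=-1$ means polarization parallel to the field, and the laser helicity is $-\xi_2$. The final photon has the transverse polarization $\vec\epsilon\,'$ in the gauge $k_1\cdot\epsilon_2=0$. The electrons have the rest-frame density matrices $\rho_1=\frac12(1+\vec\zeta\cdot\vec\sigma)$ and $\rho_2=\frac12(1+\vec\zeta\,'\cdot\vec\sigma)$. The component $\zeta_z$ is longitudinal, and $\zeta_y$ is along the field.

\item Electron states and the vertex.

We use the light-front form of the Volkov states \cite{BKSoper,Ritus}. The momentum $p^+=E+p_z$ is conserved. For $\Psi_\pm=\frac12(1\pm\alpha_z)\Psi$ the Dirac equation reads
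$$p^+\Psi_-=(\vec\alpha\cdot\vec P+\gamma^0m)\Psi_+,\qquad
i(\partial_t+\partial_z)\Psi_+=\frac{\vec P^2+m^2}{p^+}\Psi_+ .$$
The second equation contains no spin matrices. Hence $\Psi$ is a phase times
$$U=\sqrt{\frac{p^+}2}\left(1+\frac{\vec\alpha\cdot\vec P+\gamma^0m}{p^+}\right)\binom{w}{\sigma_zw},$$
where the rest-frame spinor $w$ is constant.

A null rotation that fixes $k_1$ leaves $w_{1,2}$, $\vec\epsilon\,'$ and $\vec\varpi$ unchanged. We use it to set $\vec k_{2\perp}=0$, so that both electrons have $\vec P=m\vec\varpi$. Between the spinors $(w,\sigma_zw)/\sqrt2$ one has $\alpha_i\alpha_j\to\sigma_i\sigma_j$ and $\alpha_i\gamma^0\to\sigma_z\sigma_i$ for $i,j=x,y$. With $p_2^+=(1-v)p_1^+$ this gives
\begin{equation}\label{vertex}
\bar U_2\,\sla\epsilon_2^{\,*}U_1=-\frac m{\sqrt{1-v}}\;
w_2^\dagger(\varpi_x\Gamma_x+\varpi_y\Gamma_y+\Gamma_0)w_1,
\end{equation}
where
\begin{equation}\label{Gam}
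\begin{gathered}
\Gamma_x=(2-v)\epsilon_x^{\prime*}+iv\sigma_z\epsilon_y^{\prime*},\qquad
\Gamma_y=(2-v)\epsilon_y^{\prime*}-iv\sigma_z\epsilon_x^{\prime*},\\
\Gamma_0=iv(\sigma_x\epsilon_y^{\prime*}-\sigma_y\epsilon_x^{\prime*}).
\end{gathered}
\end{equation}

The phases of the two electrons and the final photon combine into $\Phi=r\int(1+\vec\varpi^2)d\phi$. The emission probability in a plane wave is
$$dP=\frac{e^2\,d^3k_2}{(2\pi)^32\omega_2}\,
\frac{|\int d\phi\,e^{i\Phi}\,\bar U_2\sla\epsilon_2^{\,*}U_1|^2}{4(k_1\cdot p_1)(k_1\cdot p_2)} .$$
Since $d^3k_2/\omega_2=m^2v\,dv\,d\tau_0\,d\psi$, it becomes
\begin{equation}\label{prob}
dP=\frac{\alpha u\,dv\,d\tau_0\,d\psi}{4\pi^2\kappa^2(1-v)}
\left|\int d\phi\,e^{i\Phi}\,w_2^\dagger(\varpi_x\Gamma_x+\varpi_y\Gamma_y+\Gamma_0)w_1\right|^2 .
\end{equation}

\item The Compton amplitude.

The absorption of one laser photon is the part of the integral in Eq.~(\ref{prob}) that is linear in $c$. It includes both diagrams. The corresponding change of the phase is
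$$i\,\delta\Phi=2irc\int(\tau\epsilon_x+\psi\epsilon_y)e^{-i\phi}d\phi=-c\Lambda e^{-i\phi},\qquad
\Lambda=2r[(\tau-ib)\epsilon_x+\psi\epsilon_y].$$
Up to a constant phase, the linear part of $e^{i\Phi}(\varpi_x,\varpi_y,1)$ is therefore
\begin{equation}\label{lin}
c\,e^{i\tau_0/b}\exp\left[\frac i{\lambda^3}\left(\frac{\tau^3}3-D\tau\right)\right]
(\epsilon_x-\Lambda\tau,\ \epsilon_y-\Lambda\psi,\ -\Lambda),
\end{equation}
with $\lambda=(b/r)^{1/3}$ and $D=q/r-\psi^2$. Put
$$I_0=\Ai(-D/\lambda^2),\qquad I_1=\lambda\Ai'(-D/\lambda^2).$$
The integrals over $\tau$ of the cubic exponential times $1$, $\tau$ and $\tau^2$ are $2\pi\lambda$ times $I_0$, $-iI_1$ and $DI_0$. Thus the integral of Eq.~(\ref{lin}) over $\phi$ equals $(2\pi\lambda c/b)\,e^{i\tau_0/b}(J_x,J_y,J_0)$, where
\begin{equation}\label{J}
J_x=\epsilon_xX+i\epsilon_y\psi L,\qquad J_y=i\epsilon_x\psi K+\epsilon_yY,\qquad
J_0=i\epsilon_xK-\epsilon_y\psi Z .
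\end{equation}
The five functions here are real and even in $\psi$. With $W=2r\psi^2$ they are
\begin{equation}\label{XY}
\begin{gathered}
L=2rI_1,\qquad Z=2rI_0,\qquad K=L+bZ,\\
X=(2r-1+W)I_0+bL,\qquad Y=(1-W)I_0 .
\end{gathered}
\end{equation}

A laser pulse is a superposition of such waves. The variable $\tau_0$ enters only through $e^{i\tau_0/b}$, and $1/b$ is proportional to $\omega_1$, while $\lambda$ does not depend on $\omega_1$. By Parseval's theorem, different frequencies do not interfere after the integration over $\tau_0$. For a narrow laser line with envelope $c(\phi)$, the factor $|c|^2\int d\tau_0$ becomes $b\int|c(\phi)|^2d\phi$.

The number of laser photons per unit area is $(m^2/2\pi\alpha)\int|c|^2d\phi$. Dividing Eq.~(\ref{prob}) by it, we obtain the energy-angle distribution for arbitrary polarizations,
\begin{equation}\label{double}
\frac{d\sigma}{dv\,d\psi}=\frac{\sigma_0}{\lambda(1-v)}\,{\rm Tr}(\rho_2V\rho_1V^\dagger),\qquad
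V=J_x\Gamma_x+J_y\Gamma_y+J_0\Gamma_0 .
\end{equation}

\item Integration over the angle.

We write $\av{\cdots}=(2/\lambda)\int_{-\infty}^\infty(\cdots)\,d\psi$, and define
\begin{equation}\label{F}
\begin{gathered}
\mu=\left(\frac b{2r}\right)^{1/3},\qquad Q=\frac qr,\qquad
\eta=-\frac Q{\mu^2}=\left(\frac u\chi\right)^{2/3}\left(1-\frac\kappa u\right),\\
F_0=\int_\eta^\infty\Ai(\eta')\,d\eta',\qquad F_1=r\mu\,\Ai(\eta),\qquad F_2=r\mu^2\Ai'(\eta).
\end{gathered}
\end{equation}
Let $N_j=\av{\psi^{2j}I_0^2}$. The standard integral \cite{Ritus,VEPP}
$$\int_{-\infty}^\infty\Ai^2(y+t^2)\,dt=\frac12\int_{2^{2/3}y}^\infty\Ai(t)\,dt$$
gives $N_0=F_0$.

Now vary $Q$ at fixed $\mu$. Since $I_0$ depends only on $Q-\psi^2$, an integration by parts gives $\partial_QN_{j+1}=(j+\frac12)N_j$. Also $N_j\to0$ as $Q\to-\infty$. The solutions, which can be verified by differentiation, are
$$N_1=\tfrac12[QF_0-\mu^2\Ai'(\eta)],\qquad N_2=\tfrac34QN_1+\tfrac38\mu^4\Ai(\eta).$$
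The Airy equation gives
$$I_0I_1=-\mu^3\partial_QI_0^2,\qquad I_1^2=(Q-\psi^2)I_0^2+2\mu^6\partial_Q^2I_0^2 .$$
With $T=qF_0-F_2$, all the moments that we need are then
\begin{equation}\label{mom}
\begin{gathered}
\av{I_0^2}=F_0,\qquad \av{WI_0^2}=T,\qquad \av{W^2I_0^2}=\tfrac32qT+\tfrac34bF_1,\\
\av{I_0L}=-2F_1,\qquad \av{WI_0L}=-rbF_0,\\
\av{L^2}=2r(T-2F_2),\qquad \av{WL^2}=r(qT+\tfrac52bF_1).
\end{gathered}
\end{equation}
Multiplying out Eq.~(\ref{XY}) and using Eq.~(\ref{mom}) yields Table~\ref{tab}.

\begin{table}[!htbp]
\caption{Each angular integral equals $c_0F_0+c_1F_1+c_2F_2$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $c_0$ & $c_1$ & $c_2$\\ \hline
$\av{X^2}$ & $1-2q+\frac32q^2-2r^2b^2$ & $(8q-\frac{13}4)b$ & $-2+\frac52q-6rb^2$\\
$\av{Y^2}$ & $1-2q+\frac32q^2$ & $\frac34b$ & $2-\frac32q$\\
$\av{XY}$ & $1-2q+\frac12q^2+rb^2$ & $-\frac{11}4b$ & $-\frac12q$\\
$\av{K^2}$ & $2rq+4r^2b^2$ & $-8rb$ & $-6r$\\
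$\av{XK}$ & $rb$ & $2-4r-4rb^2$ & $-8rb$\\
$\av{YK}$ & $r(1+2r)b$ & $-2$ & $2rb$\\
$\av{\psi^2L^2}$ & $\frac12q^2$ & $\frac54b$ & $-\frac12q$\\
$\av{\psi^2LZ}$ & $-rb$ & $0$ & $0$\\
$\av{\psi^2Z^2}$ & $2rq$ & $0$ & $-2r$\\
$\av{\psi^2K^2}$ & $\frac12q^2-2r^2b^2$ & $\frac54b$ & $-\frac12q-2rb^2$\\
$\av{\psi^2KL}$ & $\frac12q^2-rb^2$ & $\frac54b$ & $-\frac12q$\\
$\av{\psi^2KZ}$ & $r(1-2r)b$ & $0$ & $-2rb$
\end{tabular}
\end{ruledtabular}
\end{table}

\item Differential cross sections in energy.

Integrating Eq.~(\ref{double}) over $\psi$, we obtain
\begin{equation}\label{master}
\frac{d\sigma}{dv}=\frac{\sigma_0}{2(1-v)}\sum_{i,j=x,y,0}G_{ij}\,
{\rm Tr}(\rho_2\Gamma_j\rho_1\Gamma_i^\dagger),\qquad G_{ij}=\av{J_i^*J_j}=G_{ji}^* .
\end{equation}
Terms odd in $\psi$ vanish. With $\varrho_\pm=\frac12(1\pm\xi_3)$ and $\varrho=\frac12(\xi_1+i\xi_2)$, Eq.~(\ref{J}) gives
\begin{equation}\label{G}
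\begin{aligned}
G_{xx}&=\varrho_+\av{X^2}+\varrho_-\av{\psi^2L^2},&\quad
G_{xy}&=\varrho\av{XY}+\varrho^*\av{\psi^2KL},\\
G_{yy}&=\varrho_+\av{\psi^2K^2}+\varrho_-\av{Y^2},&
G_{x0}&=i\varrho_+\av{XK}+i\varrho_-\av{\psi^2LZ},\\
G_{00}&=\varrho_+\av{K^2}+\varrho_-\av{\psi^2Z^2},&
G_{y0}&=i\varrho^*\av{YK}+i\varrho\av{\psi^2KZ}.
\end{aligned}
\end{equation}
Equations (\ref{Gam}), (\ref{master}) and (\ref{G}), together with Table~\ref{tab}, express every polarization correlation of the four particles through $F_0$, $F_1$ and $F_2$. By linearity they also hold for partially polarized light.

If the final polarizations are not observed, we need only
\begin{equation*}
\begin{split}
\frac1{2(1-v)}\sum_{\epsilon'}V^\dagger V={}&(2+g)(|J_x|^2+|J_y|^2)+g|J_0|^2
+2(u+v)\sigma_z\,{\rm Im}(J_x^*J_y)\\
&+2v\,[\sigma_y\,{\rm Im}(J_x^*J_0)-\sigma_x\,{\rm Im}(J_y^*J_0)],
\end{split}
\end{equation*}
which follows from Eq.~(\ref{Gam}). The cross section for polarized initial particles is then
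\begin{equation}\label{spec}
\frac{d\sigma}{dv}=\sigma_0\left[S_0+\xi_3S_3+\zeta_z\xi_2S_z
+\zeta_y(S_y+\xi_3S_{y3})+\zeta_x\xi_1S_x\right],
\end{equation}
with
\begin{equation}\label{S}
\begin{aligned}
S_0&=(2+g-4rq-4r^2b^2)F_0+4b[2q+g(1-2r)]F_1-4r[g+(2+g)b^2]F_2,\\
S_3&=-4r^2b^2F_0+2b[2-4r+g(1-4r)]F_1-4r[1+g+(2+g)b^2]F_2,\\
S_z&=(u+v)[(2r-1+2rb^2)F_0-4bF_1],\\
S_y&=-2v[(2r-1+2rb^2)F_1+4rbF_2],\\
S_{y3}&=S_y+2vrbF_0,\\
S_x&=2v(F_1-rbF_0).
\end{aligned}
\end{equation}
As $b\to0$ with $r\ne1$, $F_0$ tends to the step function $\Theta(1-r)$, and $F_{1,2}\to0$. Below the edge only $S_0=2+g-4rq$ and $S_z=(u+v)(2r-1)$ remain. This is the polarized Klein--Nishina spectrum \cite{BLP}. The other four functions are induced by the field.

\item Comparison with the known unpolarized spectrum.

The result of Ref.~\cite{ZH} is quoted in Eqs.~(15) and (16) of the arXiv version of Ref.~\cite{VEPP}. Multiplied by 8, it has exactly our coefficients of $F_0$ and $F_2$ in $S_0$. Its coefficient of $F_1$ exceeds ours by $2(2+g)b$. The difference is too small to matter at VEPP-2000, but it calls for a second derivation.

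We take Eqs.~(24) and (25) of Ref.~\cite{DT}, sum over final polarizations, and integrate the $1/\vartheta^2$ term by parts. For unpolarized electrons in any plane wave this gives
\begin{equation}\label{DT}
\frac{dP}{dv}=-\frac{i\alpha}{\pi\kappa}\int d\phi\int\frac{d\vartheta}{\vartheta+i0}
\left[1+C\,(\vec\varpi_+-\vec\varpi_-)^2\right]e^{ir\vartheta M^2},\qquad C=\frac{2+g}4 .
\end{equation}
Here $\vec\varpi_\pm=\vec\varpi(\phi\pm\vartheta/2)$, and $M^2-1$ is the variance of $\vec\varpi$ between these two phases.

Insert Eq.~(\ref{varpi}), keep the order $|c|^2$, and average over $\phi$. Put $d_0=\sin(\vartheta/2)$ and $d_1=d_0-(\vartheta/2)\cos(\vartheta/2)$. The bracket times the exponential becomes $|c|^2e^{ir(\vartheta+b^2\vartheta^3/12)}$ times
$$(1+Cb^2\vartheta^2)\left[2ir\left(\vartheta-\frac{4d_0^2}\vartheta\right)-16\varrho_+r^2b^2d_1^2\right]
+8C\left[d_0^2+4i\varrho_+rb^2\vartheta\,d_0d_1\right].$$
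This consists of terms proportional to $e^{-i\vartheta}$, $1$ and $e^{i\vartheta}$. Compton scattering is the first of them, and its coefficient is
\begin{equation}\label{coef}
(1+Cb^2\vartheta^2)\left[\frac{2ir}\vartheta-\varrho_+r^2b^2(\vartheta-2i)^2\right]
+C\left[4\varrho_+rb^2\vartheta(\vartheta-2i)-2\right].
\end{equation}
Under the integral $\frac i{2\pi}\int d\vartheta\,(\vartheta+i0)^{-1}e^{-iq\vartheta+irb^2\vartheta^3/12}$, the powers $\vartheta^{-1},1,\vartheta,\dots,\vartheta^4$ become
$$-iT,\quad F_0,\quad\frac{2iF_1}{rb},\quad\frac{4F_2}{rb^2},\quad\frac{8iqF_1}{r^2b^3},\quad
\frac{16qF_2}{r^2b^4}-\frac{8F_1}{r^2b^3}.$$
With these substitutions Eq.~(\ref{coef}) equals $-\frac12(S_0+\xi_3S_3)$. This confirms $S_0$ and $S_3$, including the coefficient in question and the normalization.

The terms proportional to $1$ and $e^{i\vartheta}$ are the laser-induced change of synchrotron radiation and the stimulated two-photon emission. Their Airy arguments are $\mu^{-2}$ and $(1+1/r)\mu^{-2}$, so they are suppressed at least by $e^{-4r/(3b)}$. For $r\gg b$, Eq.~(\ref{spec}) is therefore also the difference between the spectra with the laser on and off.

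\item Spectra averaged over energy.

Let $h(r)$ be a smooth weight with compact support in $r>0$, and let $b\to0$ at fixed $\kappa$. Write $\eta=t/\varepsilon$, where $t=(r-1)r^{-1/3}$ increases with $r$ and $\varepsilon^3=b^2/4$. As a distribution,
$$\frac1\varepsilon\Ai\left(\frac t\varepsilon\right)=\int\frac{dk}{2\pi}\,e^{ikt+i\varepsilon^3k^3/3}
=\delta(t)-\frac{\varepsilon^3}3\delta'''(t)+O(\varepsilon^6).$$
The error estimate follows from $|e^{ix}-1-ix|\le x^2/2$ and the rapid decay of the Fourier transform of the weight. We integrate or differentiate once in $t$, and use $\delta^{(j)}(t)=r^{(j+1)/3}\delta^{(j)}(r-1)$. The result is
\begin{equation}\label{smooth}
\begin{aligned}
\int hF_0\,dr&=\int_0^1h\,dr+\frac{b^2}{12}(rh)''\big|_{r=1}+O(b^4),\\
\int hF_1\,dr&=\frac b2h(1)+O(b^3),\\
\int hF_2\,dr&=-\frac{b^2}4(rh)'\big|_{r=1}+O(b^4).
\end{aligned}
\end{equation}
Hence the averages of $S_0$, $S_3$ and $S_z$ differ from their Klein--Nishina values only at order $b^2$. The whole first-order correction to Eq.~(\ref{spec}), as a distribution, is
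\begin{equation}\label{first}
\frac{d\sigma}{dv}-\frac{d\sigma}{dv}\bigg|_{B=0}=\sigma_0vb\Big\{(\zeta_y\xi_3-\zeta_x\xi_1)
[2r\Theta(1-r)-\delta(r-1)]-\zeta_y\delta(r-1)\Big\}+O(b^2).
\end{equation}

\end{enumerate}

\section{Summary and Outlook}

We have reduced the Compton amplitude between arbitrary Landau levels to a single finite integral, which shows how the NCP phase enters QED. For fast electrons we have obtained the cross section with all four particles polarized, to all orders in the field and the recoil. The calculation concerns scattering on individual electrons. Radiative corrections, including the anomalous magnetic moment, are not included.

We now evaluate the formulas for the beamline BL38B2 of SPring-8. We take $E_1=8$~GeV, a laser wavelength of $119\,\mu$m, and the dipole field $B=0.68$~T of Ref.~\cite{HXY2}. Then $\kappa=1.28\times10^{-3}$ and $b=3.78\times10^{-3}$. The edge lies at $10.2$~MeV, where $\mu=0.124$. One unit of $\eta$ corresponds there to $0.16$~MeV.

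\begin{enumerate}

\item Unpolarized Initial Particles

Reference \cite{HXY} used the ratio ${\cal R}$ of the spectra at 5 and 9~MeV. Its Klein--Nishina value is $0.63$, and $f$ was fitted to a rough experimental value of $0.68$. Well below the edge,
$$F_0\simeq1-\frac{\cos(\frac23|\eta|^{3/2}+\frac\pi4)}{\sqrt\pi\,|\eta|^{3/4}} .$$
At 5~MeV these fringes have an amplitude of $3\%$ and a period of $0.09$~MeV. At 9~MeV they have an amplitude of $12\%$ and a period of $0.3$~MeV. A comparison at the $8\%$ level therefore requires the detector resolution. If the resolution is broad compared with the fringes, Eq.~(\ref{smooth}) applies, and the field corrections are of order $b^2\simeq1.4\times10^{-5}$.

\item Linearly Polarized Initial Photon

Without the field, the energy spectra for laser polarization along $\hat x$ and along $\hat y$ are equal. Reference \cite{HXY2} took a difference between them as the signal of the NCP. Equation (\ref{S}) shows that ordinary QED also gives a difference. At $r=1$, where $F_0=1/3$, and for $g\ll1$, it is
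\begin{equation}
\frac{d\sigma_\perp-d\sigma_\parallel}{d\sigma_\perp+d\sigma_\parallel}=\frac{S_3}{S_0}
\simeq-6\mu^2\Ai'(0)-12\mu^4\Ai(0)\simeq2.3\% .
\end{equation}

The same reference also considered the number of photons above half the edge energy. Let the threshold be broad compared with the fringes and narrow compared with the spectrum, and let the tail beyond the edge be counted. For $\kappa\ll1$, Eq.~(\ref{smooth}) gives $\int hS_0\,dr\simeq2/3$ and
$$\int hS_3\,dr\simeq-4b^2\int_{1/2}^1r^2dr-2b^2+2b^2=-\frac76b^2 .$$
Therefore
\begin{equation}
\frac{\sigma_\parallel-\sigma_\perp}{\sigma}\simeq\frac72\,b^2\simeq5\times10^{-5}.
\end{equation}
QED-NCP gives $5301f^2$ for this quantity \cite{HXY2}, which is $1.2\times10^{-2}$ at the value $f=0.0015$ fitted there. The two predictions differ by a factor of more than 200. In view of Eq.~(\ref{bound}), an effect of the larger size could not be attributed to the LLL of QED.

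\item Transversely Polarized Initial Electron

Even with unpolarized light, the spectrum changes when the electron spin is reversed along the field. At the edge, to leading order in $\mu$,
\begin{equation}
\frac{d\sigma_\uparrow-d\sigma_\downarrow}{d\sigma_\uparrow+d\sigma_\downarrow}=\frac{S_y}{S_0}
\simeq-\frac{6\Ai(0)\,v}{2+g}\left(\frac{eB}{4m\omega_1}\right)^{1/3}.
\end{equation}
Free Compton scattering has no such asymmetry at tree level. At SPring-8 it is $-1.7\times10^{-4}$, because the recoil is small. For $45.6$~GeV electrons and $2.33$~eV photons in the same field it reaches $-0.9\%$, before averaging over the beam energy spread. Under broad averaging it reduces to the last term of Eq.~(\ref{first}).

\end{enumerate}

\noindent The polarization effects of the magnet are thus most prominent near the Compton edge, whose fringes have already been resolved at VEPP-2000 \cite{VEPP}. Repeating such a measurement with the laser polarization switched between the two axes would test $S_3$ with no free parameter.

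\end{document}
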